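\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fd}{\mathfrak{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{qu}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Gonality sequence and genus]{On the gonality sequence of a curve of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A curve with gonality sequence $(d_r)$ satisfies the slope inequalities if $d_r/r$ never increases.
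Lange and Martens showed that this fails for certain extremal curves, curves on K3-surfaces and complete
intersections. We prove that large genus alone forces the failure. A smooth nondegenerate curve of degree $d$
in $\PP^n$ whose genus is at least a fixed fraction of Castelnuovo's bound violates at least
$\lfloor d/n^{Cn}\rfloor$ slope inequalities. Examples built from the Fibonacci numbers show that
$n^{Cn}$ cannot be replaced by a subexponential function of $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth irreducible projective curve of genus $g\geq 4$ over $\mathbb C$, and write $d_r=d_r(X)$
for the least degree of an $r$-dimensional linear series on $X$. The numbers $d_1<d_2<\cdots$ form the
{\it gonality sequence} of $X$, and
$$
\frac{d_r}{r}\geq\frac{d_{r+1}}{r+1}
$$
is its $r$-th {\it slope inequality}. We call $r$ a {\it jump} of $X$ if this inequality is false, that is,
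if $d_{r+1}-d_r>d_r/r$.

A general curve has no jumps. Lange and Martens \cite[Theorems 4.13, 5.3, 6.1]{lm} found a jump on
extremal curves of degree $d\geq 3n-1$ in $\PP^n$, on curves of degree $d\geq 8(n-1)$ on a general
K3-surface in $\PP^n$, and on nondegenerate complete intersections in $\PP^3$ except for three types.
They extended the last result to Halphen curves. In each case the proof consists in showing $d_{n-1}=d-1$
and applying Serre duality, which produces one jump, with $d_{r+1}>g$.
Later Ballico \cite{ba} gave examples of every large genus, and Kato and Martens \cite{km} determined all genera
in which jumps occur. The position of the jumps of extremal curves is studied in \cite{km} and \cite{bb}.
The results of Hotchkiss, Lau and Ullery \cite{hlu} give $d_{n-1}=d-1$ for many complete intersections in $\PP^n$
and for hypersurface sections of degree $\geq4$ of surfaces whose Picard group is generated by the hyperplane class.
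All of this concerns curves of a prescribed geometric type.

The purpose of this paper is to replace the geometric hypotheses by a condition on degree and genus, and to
find out how weak this condition can be. Let $\pi(d,n)$ be Castelnuovo's bound, and let $X\subset\PP^n$ be any smooth
nondegenerate curve of degree $d$ and genus $g$. We prove:
\begin{enumerate}
\item if $g\geq\varepsilon\,\pi(d,n)$, then $X$ has at least $\lfloor d/n^{Cn}\rfloor$ jumps, where $C$ depends only on
$\varepsilon>0$ (Corollary \ref{corA});
\item if $d$ exceeds an absolute constant and $g\geq 100\,d^2(\log\log d/\log d)^{1/3}$, then $X$ has at least
$\sqrt d$ jumps (Corollary \ref{corB}).
\end{enumerate}
Both are cases of the explicit estimate of Theorem \ref{main}, and all these jumps satisfy $d_{r+1}<g$.
The same method applies to large multiples of an ample class on an arbitrary surface (Corollary \ref{corS}).
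In the opposite direction we prove:
\begin{enumerate}
\item[(3)] for every $n\geq4$ there is a smooth nondegenerate curve in $\PP^n$ without jumps such that
$g\geq\pi(d,n)/500$ and $d$ is at least the $n$-th Fibonacci number (Theorem \ref{examples});
\item[(4)] for some $c>0$ there are smooth space curves without jumps, of arbitrarily large degree $d$, with
$g\geq c\,d^2/\log d$ (Corollary \ref{corE}).
\end{enumerate}

So for large $d$ the condition $g\geq\varepsilon d^2$ forces a jump for every $\varepsilon>0$, and the condition
$g\geq d^{2-\varepsilon}$ does so for no $\varepsilon>0$. The linear growth in (1) is that of smooth plane curves,
which have exactly $d-4$ jumps (\cite[Proposition 4.3]{lm}).
If $n$ is fixed (for complete intersections: if the smaller of the two degrees is fixed), then (1) covers the classes
of \cite{lm} in all but finitely many degrees. Our constants are large, so it does not supersede \cite{lm}
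in small degrees. We also do not find the exact thresholds: (1) and (3) differ by a factor $\log n$ in the exponent,
and (2) and (4) differ in the power of the logarithm.

Section 2 collects bounds for curves and surfaces. In Section 3 we lift the linear series computing $d_r$
to a surface containing $X$. In Section 4 we locate jumps by means of the N\'eron-Severi lattice of this surface,
and in Section 5 we deduce (1) and (2). The examples are constructed in Section 6.

\section{Preliminaries}

Smooth curves are always assumed to be irreducible. We denote by $j(X)$ the number of jumps $r$ of $X$ with $d_{r+1}<g$.
By \cite[Lemma 3.1 and Proposition 3.4]{lm}, every $g^r_{d_r}$ is base point free, we have $d_{r+1}\leq d_r+d_1$, and
$d_r$ is lower semi-continuous in families of smooth curves.

\begin{lem}\label{upper}
Let $X\subset\PP^n$ be a smooth curve of degree $d$. Then $d_1\leq d$, and $d_r\leq 2d\sqrt r$ whenever $d_r\leq d^2$.
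\end{lem}

\begin{proof}
The first assertion is clear. Put $m=\lceil\sqrt{2r}\rceil\leq2\sqrt r$. If $m\geq d$, there is nothing to show.
If $m<d$, the curves of degree $m$ cut out a series of degree $md$ and dimension $m(m+3)/2\geq r$ on a birational
plane model of $X$ of degree $d$.
\end{proof}

We use three classical bounds. By Castelnuovo (\cite[Chapter III]{acgh}), an integral nondegenerate curve
of degree $d$ in $\PP^n$ has geometric genus at most $\pi(d,n)=\sum_{i\geq1}\max\{0,d-1-i(n-1)\}$. Comparison with an integral gives
\begin{equation}\label{cast}
\frac{(d-n)^2}{2(n-1)}\leq\pi(d,n)\leq\frac{d^2}{2(n-1)}.
\end{equation}
By Halphen and Gruson-Peskine \cite{gp}, a smooth space curve of degree $d>\sigma(\sigma-1)$ lying on no surface
of degree $<\sigma$ has genus
\begin{equation}\label{halphen}
g\leq\frac{d^2}{2\sigma}+\frac{d(\sigma-4)}{2}+1.
\end{equation}
By Harris \cite{h}, a resolution of an integral nondegenerate surface of degree $s$ in $\PP^n$, $n\geq3$, satisfies
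\begin{equation}\label{harris}
p_g\leq\binom{m}{3}(n-2)+\binom{m}{2}\epsilon\leq\frac{s^3}{6(n-2)^2},
\end{equation}
where $s-1=m(n-2)+\epsilon$ and $0\leq\epsilon<n-2$.

Let $S$ be a smooth projective surface, $\Lambda$ its lattice of divisors modulo numerical equivalence, and
$\rho$ the rank of $\Lambda$. Given a nef class $Z$ with $Z^2>0$, we put for $u,v\in\Lambda_\RR$
\begin{equation}\label{norm}
x(v)=\frac{v\cdot Z}{\sqrt{Z^2}},\qquad \langle u,v\rangle=2x(u)x(v)-u\cdot v,\qquad \|v\|^2=\langle v,v\rangle .
\end{equation}
The form $\langle\,,\rangle$ arises from the intersection form by changing the sign on $Z^\perp$. By the Hodge index theorem it is
positive definite, and $|u\cdot v|\leq\|u\|\,\|v\|$. A nef class $A$ has $\|A\|\leq\sqrt2\,x(A)$. Hence
\begin{equation}\label{hodge}
(A\cdot B)\,Z^2\leq2\,(A\cdot Z)(B\cdot Z)\qquad\mbox{for nef } A,B.
\end{equation}

By {\it the resolution} of an integral surface $Y\subset\PP^n$ we mean the minimal resolution $S$ of its normalization. We write $K$
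for the canonical class of $S$ and $H$ for the pull-back of the hyperplane class.

\begin{lem}\label{surf}
Let $Y\subset\PP^n$ be an integral nondegenerate surface of degree $s$ with resolution $S$. Then\\
{\em (a)} the singular locus of $Y$ contains no curve of degree $>s^2$;\\
{\em (b)} $K+3H$ is nef and $(K+3H)\cdot H\leq s(s-1)$;\\
{\em (c)} $\chi(\cO_S)\geq1-s^2$;\\
{\em (d)} $\rho\leq 11s^3/(n-2)^2$ if $n\geq3$. In particular $\rho\leq11s^3$ for all $n\geq2$.
\end{lem}

\begin{proof}
A general hyperplane section of $Y$ is an integral curve of degree $s$. Its geometric genus $\pi$ and the number of its
singular points are both at most $\binom{s-1}{2}$. This gives (a) and, since $K\cdot H=2\pi-2-s$, the inequality in (b).

If $K+3H$ were not nef, the cone theorem (\cite[Theorem 1.24]{kom}) would give an irreducible curve $E$ with
$0<-K\cdot E\leq3$ and $(K+3H)\cdot E<0$. Then $H\cdot E=0$, so $E$ is exceptional for the minimal resolution.
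This implies $K\cdot E\geq0$, a contradiction.

Since $H$ is nef and big, $H^1(\cO_S(-H))=0$. So the irregularity $q$ is at most $\pi$, which gives (c).
From $(K+3H)^2\geq0$ we get $-K^2\leq12\pi-12+3s$. By Noether's formula,
$$
\rho\leq h^{1,1}=10-8q+10p_g-K^2\leq10p_g+12\pi+3s.
$$
Now (d) follows from \eqref{harris}, from $\pi\leq s^2/(2(n-2))$ and from $s>n-2$. For $n=2$ we have $\rho=1$.
\end{proof}

\section{Lifting linear series to a surface}

For pencils the following lemma is a form of the extension theorems of Serrano \cite{se} and Reider \cite{re}, and the first
step of the proof is Reider's argument (see also \cite{la}). The same method is used in \cite[Lemma 5.1]{lm} and in \cite{hlu}.

\begin{lem}\label{lift}
Let $Z$ be a smooth curve on a smooth projective surface $S$, carrying a base point free $g^r_e$ with $r\geq1$ and $6e<Z^2$.
Then there is an $r$-dimensional linear system $\fd\subset|D|$ on $S$ without fixed components such that
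$e\leq D\cdot Z\leq2e$, no member of $\fd$ contains $Z$, and the $g^r_e$ is the moving part of $\fd|_Z$.
\end{lem}

\begin{proof}
Note that $Z$ is nef. For a rational function $\Phi$ on $S$ let $w(\Phi)$ be the intersection number of $Z$
with the polar divisor of $\Phi$. We first show that every rational function $\varphi$ of degree $e'\leq e$ on $Z$ is the
restriction of some $\Phi$ with $w(\Phi)\leq2e$.

We may assume that $\varphi$ is not constant. Write $\varphi=t_1/t_0$, where $t_0,t_1$ generate a line bundle $A$ of degree $e'$ on $Z$.
The kernel $\cF$ of $(t_0,t_1):\cO_S^2\ra A$ is locally free with $c_1=-Z$ and $c_2=e'$. Since $c_1^2>4c_2$, Bogomolov's
theorem gives an invertible subsheaf $\cO_S(-G)\subset\cF$ such that $Z-2G$ has positive degree on ample classes and
$(Z-2G)^2\geq Z^2-4e'$. By the Hodge index theorem,
$$
(Z-2G)\cdot Z\geq\sqrt{Z^2(Z^2-4e')}\geq Z^2-4e' .
$$
So $G\cdot Z\leq2e<Z^2$, and no nonzero section of $\cO_S(G)$ vanishes on $Z$. The inclusion $\cO_S(-G)\subset\cO_S^2$ is given by
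sections $\sigma_0,\sigma_1$ of $\cO_S(G)$, not both zero, with $\sigma_0t_0+\sigma_1t_1=0$ on $Z$. Hence neither vanishes on $Z$,
and $\Phi=-\sigma_0/\sigma_1$ is as required.

A nonzero rational function vanishing along $Z$ has $w\geq Z^2>6e$. So a linear relation between at most three functions $\varphi$
also holds between their lifts. Thus the lift is unique and depends linearly on $\varphi$.

Fix a divisor $B$ of the $g^r_e$, and let $U\subset H^0(\cO_Z(B))$ be the space of rational functions defining the series. Its lifts
form a vector space $\tilde U\cong U$ containing $1$. Let $D$ be the smallest divisor with $\tilde U\subset H^0(\cO_S(D))$.
It is the polar divisor of a general element of $\tilde U$, so $D\cdot Z\leq2e$. The system $\fd$ defined by $\tilde U$
has the stated properties.
\end{proof}

\begin{cor}\label{dim}
In Lemma \ref{lift} let $H$ be a nef and big divisor on $S$. Then
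$$
D^2\leq\frac{4e^2}{Z^2}\qquad\mbox{and}\qquad D\cdot H\leq\frac{4e\,(Z\cdot H)}{Z^2}.
$$
The image of $S$ under $\fd$ is a surface of degree $\leq D^2$ or a curve of degree $\leq D\cdot H$. In particular,
every $g^r_e$ on $Z$ with $6e<Z^2$, base point free or not, satisfies $r\leq1+4e(e+Z\cdot H)/Z^2$.
\end{cor}

\begin{proof}
The two inequalities follow from the Hodge index theorem and \eqref{hodge}. If the image is a surface, its degree is at most $D^2$
since $\fd$ has no fixed components. If it is a curve of degree $\delta$, a general member of $\fd$ has at least $\delta$
components. They all move, so they have positive degree with respect to $H$. For the last assertion, remove the base points and
note that the image has degree at least $r-1$.
\end{proof}

For the rest of this section we consider the following situation.
\begin{itemize}
\item[$(*)$] $\kappa\geq10^5$ is a real number, $Y\subset\PP^n$ is an integral surface of degree $s\leq\kappa$, and $X\subset Y$
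is a smooth curve of degree $d\geq\kappa^3$ and genus $g\geq d^2/\kappa$.
\end{itemize}
We apply Lemma \ref{surf} in the linear span of $Y$. By part (a), $X$ has a strict transform on the resolution $S$.
It is isomorphic to $X$ because $X$ is smooth, and we denote it by $X$ too. Put
$$
N=X^2\qquad\mbox{and}\qquad f(v)=\tfrac12(v^2-K\cdot v)\quad\mbox{for } v\in\Lambda .
$$

\begin{lem}\label{sizes}
We have $K\cdot X\leq4\kappa d$ and $d^2/\kappa\leq N\leq\min\{d^2,3g\}$. For the norm \eqref{norm} defined by $Z=X$,
$$
\|H\|\leq\sqrt{2\kappa},\qquad\|K\|\leq\kappa^2,\qquad\|v\|\geq1/\sqrt{2\kappa}\quad\mbox{for } 0\neq v\in\Lambda .
$$
\end{lem}

\begin{proof}
The class $X+K+3H$ has degree $2g-2+3d>0$ on $X$, so it is nef. By \eqref{hodge} with $Z=H$ and Lemma \ref{surf} (b),
$$
0\leq(K+3H)\cdot X\leq(K+3H)\cdot(X+K+3H)\leq2(s-1)(d+s^2)\leq4\kappa d.
$$
Since $N=2g-2-K\cdot X$ and $g\geq d^2/\kappa\geq\kappa^2d$, this gives $d^2/\kappa\leq N\leq3g$. The Hodge index theorem gives $N\leq d^2$.
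It follows that $x(H)\leq\sqrt\kappa$ and $x(K+3H)\leq4\kappa^{3/2}$, whence the bounds for $\|H\|$ and $\|K\|$.
Finally, if $v\cdot H\neq0$, then $1\leq\|v\|\,\|H\|$. If $v\cdot H=0$, then $\|v\|^2\geq-v^2\geq1$.
\end{proof}

The next two statements compare the gonality sequence with the quadratic function $f$. What matters is that the errors
depend neither on $d$ nor on $r$.

\begin{lem}\label{RR}
If $P\in\Lambda$ satisfies $K\cdot X<P\cdot X<\min\{N,d_r\}$, then $f(P)\leq r+\kappa^2$.
\end{lem}

\begin{proof}
Represent $P$ by a divisor. Since $X$ is nef, $h^0(K-P)=h^0(P-X)=0$. Hence $h^0(P|_X)\geq h^0(P)\geq f(P)+\chi(\cO_S)\geq f(P)-\kappa^2$.
On the other hand $h^0(P|_X)\leq r$, because $P\cdot X<d_r$.
\end{proof}

\begin{prop}\label{key}
If $r\geq\kappa^6$ and $6d_r<N$, there is a class $D\in\Lambda$ such that $b:=D\cdot X-d_r$ satisfies
$$
0\leq b\leq d_r\qquad\mbox{and}\qquad f(D)\geq r+\frac b4-\kappa^5 .
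$$
\end{prop}

\begin{proof}
Lift a $g^r_{d_r}$ to $\fd\subset|D|$ by Lemma \ref{lift}. Then $0\leq b\leq d_r$. By Corollary \ref{dim} and
Lemmas \ref{upper} and \ref{sizes},
$$
D\cdot H\leq 4d_rd/N\leq8\kappa\sqrt r<r.
$$
So the image of $S$ under $\fd$ is a surface. By \eqref{hodge} with $Z=H$,
$$
K\cdot D\leq(K+3H)\cdot D\leq2(s-1)\,D\cdot H\leq16\kappa^2\sqrt r.
$$
Let $\mu:\tilde S\ra S$ be a sequence of blow-ups of base points which resolves $\fd$, and let $E_i$ be the total exceptional divisors.
The canonical class of $\tilde S$ is $\tilde K=\mu^*K+\sum E_i$. A general member $Z$ of the resulting base point free system is a smooth
irreducible curve of class $\mu^*D-\sum m_iE_i$, with $m_i\geq1$ and $Z^2\geq r-1$. Put $\beta=\sum m_i$. The strict transform of $X$ has
intersection number $d_r$ with $Z$, and its multiplicity at each center is $0$ or $1$. Hence $b\leq\beta$.

By adjunction and Riemann-Roch on $Z$,
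\begin{align*}
r\leq h^0(Z|_Z)&=\tfrac12(Z^2-\tilde K\cdot Z)+h^0(\tilde K|_Z)\\
&=f(D)-\sum\tbinom{m_i+1}{2}+h^0(\tilde K|_Z)\;\leq\; f(D)-\beta+h^0(\tilde K|_Z).
\end{align*}
So it suffices to show that $h^0(\tilde K|_Z)\leq\frac34\beta+\kappa^5$. We may assume $h^0(\tilde K|_Z)\geq2$. The line bundle $\tilde K|_Z$ is special, of degree
$$
e=K\cdot D+\beta\leq16\kappa^2\sqrt r+\beta .
$$
If $\beta\geq32\kappa^2\sqrt r$, then $e\leq\frac32\beta$, and Clifford's theorem gives $h^0(\tilde K|_Z)\leq\frac34\beta+1$.
Otherwise $e\leq48\kappa^2\sqrt r$, so $6e<r-1\leq Z^2$. We can then apply Corollary \ref{dim} a second time, to $Z\subset\tilde S$ and $\mu^*H$, and get
$$
h^0(\tilde K|_Z)\leq2+\frac{4e(e+8\kappa\sqrt r)}{r-1}\leq2+4\cdot48\cdot49\,\kappa^4\frac{r}{r-1}\leq\kappa^5 .
$$
This completes the proof.
\end{proof}

Thus $d_r$ is governed by the problem of minimizing $D\cdot X$ subject to a lower bound for $f(D)$. A problem of the same kind defines
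Wormleighton's algebraic capacities \cite{w}.

\section{Curves on an arbitrary surface}

We keep the situation $(*)$ and the norm defined by $X$. The vector $\xi=X/\sqrt N$ has length $1$, and $\langle\xi,v\rangle=x(v)$. Let
$$
V=\{y\in\Lambda_\RR\;|\;2|\langle y,v\rangle|\leq\|v\|^2\ \mbox{for all } v\in\Lambda\}
$$
be the Voronoi cell of $\Lambda$. It is convex and symmetric, and its translates by $\Lambda$ tile $\Lambda_\RR$. We shall find
jumps near the lattice points $P$ for which $P+\frac12V$ meets the line $\RR\xi$.

\begin{lem}\label{near}
If $t\geq\kappa$, $P\in\Lambda$ and $P-t\xi\in V$, then $t/4\leq x(P)\leq7t/4$.
\end{lem}

\begin{proof}
Since $\|H\|^2\leq2x(H)^2$, the angle between $\xi$ and $H$ is at most $45^\circ$. So some integral multiple of $H$ has distance at most
$t/\sqrt2+\frac12\sqrt{2\kappa}\leq3t/4$ from $t\xi$. As $P$ is a lattice point nearest to $t\xi$, we get
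$|x(P)-t|\leq\|P-t\xi\|\leq3t/4$.
\end{proof}

\begin{defin}
A {\it scale} is a real number $T$ with $\kappa^4\leq T\leq\sqrt N/\kappa^4$. We put $\Delta_T=\kappa^2\sqrt N/T$, so that
$\kappa^6\leq\Delta_T\leq d$. The scale $T$ is {\it resonant} if there is a class $v\in\Lambda$ with
$$
\|v\|\leq\kappa^3\qquad\mbox{and}\qquad\Delta_T\leq v\cdot X\leq3\Delta_T .
$$
\end{defin}

\begin{prop}\label{jump}
Let $T$ be a scale which is not resonant. Suppose that $T/2\leq t\leq3T/2$, $P\in\Lambda$ and $y:=P-t\xi\in\frac12V$.
Then $X$ has a jump $r$ with $|d_r-P\cdot X|\leq d$ and $d_{r+1}<g$.
\end{prop}

\begin{proof}
Write $p=P\cdot X$ and $\Delta=\Delta_T$. By Lemma \ref{near}, $T/8\leq x(P)\leq21T/8$. Since $d\leq\sqrt{\kappa N}$,
$$
I:=[p-d,\,p+2d]\subset[\tfrac19T\sqrt N,\,3T\sqrt N].
$$
By Lemma \ref{sizes}, all numbers in $I$ are larger than $K\cdot X$ and $d$, and smaller than $N/6$ and $g$. If $d_r\in I$, then Lemma \ref{upper} gives
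\begin{equation}\label{inI}
r\geq\frac{d_r^2}{4d^2}\geq\frac{T^2}{324\kappa}\geq\kappa^6\qquad\mbox{and}\qquad
\frac{d_r}{r}\leq\frac{4d^2}{d_r}\leq\frac{36\kappa\sqrt N}{T}<\Delta .
\end{equation}

We claim that no member of the gonality sequence lies in $[p+\Delta,p+2\Delta]$. Assume that $d_r$ does. Take $D$ and $b$ as in
Proposition \ref{key} and put $v=D-P$. Then
\begin{equation}\label{vX}
\Delta\leq v\cdot X\leq2\Delta+b,
\end{equation}
and Proposition \ref{key} and Lemma \ref{RR} give
\begin{equation}\label{low}
f(D)-f(P)\geq b/4-\kappa^5-\kappa^2 .
\end{equation}
On the other hand, $P\cdot v=(2x(P)-t)x(v)-\langle y,v\rangle$ and $v^2=2x(v)^2-\|v\|^2$. Therefore
$$
f(D)-f(P)=\bigl(x(P)+x(D)-t\bigr)x(v)-\langle y,v\rangle-\tfrac12\|v\|^2-\tfrac12K\cdot v .
$$
We have $x(P)\leq3T$ and $x(D)\leq2d_r/\sqrt N\leq6T$. So by \eqref{vX} the first term on the right is at most
$9T(2\Delta+b)/\sqrt N\leq18\kappa^2+b/8$. Moreover $|\langle y,v\rangle|\leq\frac14\|v\|^2$ because $y\in\frac12V$, and
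$\frac12|K\cdot v|\leq\frac18\|v\|^2+\frac12\kappa^4$ by Lemma \ref{sizes}. Hence
$$
f(D)-f(P)\leq18\kappa^2+\tfrac12\kappa^4+\tfrac18b-\tfrac18\|v\|^2 .
$$
Together with \eqref{low} this yields $b+\|v\|^2\leq16\kappa^5\leq\kappa^6$. So $\|v\|\leq\kappa^3$ and $b\leq\Delta$, and
\eqref{vX} shows that $T$ is resonant. This contradiction proves the claim.

Since $d_1\leq d<p$, there is a largest $r$ with $d_r<p+\Delta$. By the claim, $d_{r+1}>p+2\Delta$. As $d_{r+1}\leq d_r+d$,
we have $|d_r-p|\leq d$, and both $d_r$ and $d_{r+1}$ lie in $I$. Now \eqref{inI} gives $d_{r+1}-d_r>\Delta>d_r/r$.
\end{proof}

\begin{lem}\label{few}
Suppose that the numbers $T_i=\sqrt N/\kappa^{4+i}$, $0\leq i\leq18\rho$, are scales. Then at most $16\rho$ of them are resonant.
\end{lem}

\begin{proof}
Let $m$ of them be resonant. For each of these choose $v_i\in\Lambda$ with $\|v_i\|\leq\kappa^3$ and
$\kappa^{6+i}\leq v_i\cdot X\leq3\kappa^{6+i}$. Consider the sums $\sum c_iv_i$ with integers $0\leq c_i\leq\sqrt\kappa$.
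They are pairwise distinct. Indeed, if $i$ is the largest index at which two systems of coefficients differ, the intersection numbers of the
two sums with $X$ differ by at least $\kappa^{6+i}(1-3\sqrt\kappa/(\kappa-1))>0$.

By Lemma \ref{surf} (d), $m\leq18\rho+1\leq\kappa^{7/2}$. So we have found at least $\kappa^{m/2}$ lattice points of norm $\leq\kappa^7$.
Their mutual distances are at least $1/\sqrt{2\kappa}$. Comparing volumes of balls, we obtain
$$
\kappa^{m/2}\leq\bigl(1+2\sqrt{2\kappa}\,\kappa^7\bigr)^\rho\leq\kappa^{8\rho},
$$
that is, $m\leq16\rho$.
\end{proof}

\begin{theorem}\label{thmS}
Let $\kappa\geq10^5$, let $Y\subset\PP^n$ be an integral surface of degree $\leq\kappa$, and let $\rho$ be the Picard number of its resolution.
Then every smooth curve $X\subset Y$ of degree $d$ and genus $g\geq d^2/\kappa$ satisfies
$$
j(X)\geq\lfloor d\,\kappa^{-27\rho}\rfloor .
$$
\end{theorem}

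\begin{proof}
Put $M=\lfloor d\kappa^{-27\rho}\rfloor$. We may assume $M\geq1$. Then $(*)$ holds, and for $0\leq i\leq18\rho$ we have
$T_i\geq d\kappa^{-18\rho-9/2}\geq M\kappa^4$. So the $T_i$ are scales. By Lemma \ref{few} there is a set $R$ of $2\rho+1$ indices $i$
for which $T_i$ is not resonant. Consider the numbers
$$
\theta(J,l)=\sum_{i\in J}T_i+l\kappa,\qquad J\subset R,\quad l=0,\ldots,M-1 .
$$
If $J\neq J'$ and $i$ is the smallest index in the symmetric difference of $J$ and $J'$, then $|\theta(J,l)-\theta(J',l')|$ differs from $T_i$ by at most
$T_i/(\kappa-1)+M\kappa$. Hence
\begin{equation}\label{window}
T_i/2\leq|\theta(J,l)-\theta(J',l')|\leq3T_i/2 .
\end{equation}
In particular we have $2\cdot4^\rho M$ numbers, any two of which differ by at least $\kappa$.

The image of each set $\theta(J,l)\xi+\frac14V$ in the torus $\Lambda_\RR/\Lambda$ fills the fraction $4^{-\rho}$ of its volume.
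So some point of the torus lies in at least $2M$ of these images. Let $\theta_0=\theta(J_0,l_0)$ be the smallest of the corresponding numbers.
At least $M$ of the others have $J\neq J_0$. Subtracting $\theta_0$ from $M$ of these, we get numbers $t_1<\cdots<t_M$ and lattice points $P_k$ with
$$
P_k-t_k\xi\in\tfrac12V\qquad\mbox{and}\qquad t_{k+1}-t_k\geq\kappa .
$$
By \eqref{window}, Proposition \ref{jump} applies to each $P_k$. It gives a jump $r_k$, counted by $j(X)$, with $|d_{r_k}-P_k\cdot X|\leq d$.

Finally, $P_{k+1}-P_k-(t_{k+1}-t_k)\xi\in V$. So Lemma \ref{near} gives
$$
(P_{k+1}-P_k)\cdot X\geq\kappa\sqrt N/4>2d,
$$
and the jumps $r_1,\ldots,r_M$ are distinct.
\end{proof}

\begin{cor}\label{corS}
Let $L$ be an ample divisor on any smooth projective surface $S$. There is a constant $c>0$ such that, for all large $m$, every smooth curve
numerically equivalent to $mL$ has at least $cm$ jumps.
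\end{cor}

\begin{proof}
Fix a projective embedding of $S$. The degree $d$ of such a curve is proportional to $m$, and $d^2/g$ stays bounded as $m\ra\infty$. So Theorem \ref{thmS} applies with a fixed $\kappa$.
\end{proof}

\section{Curves of large genus}

We now remove the surface from the hypotheses.

\begin{lem}\label{onsurf}
Let $\kappa\geq10^5$ and $n\geq3$. A smooth nondegenerate curve $X\subset\PP^n$ of degree $d\geq\kappa^3$ and genus $g\geq d^2/\kappa$
lies on an integral surface of degree $\leq4\kappa$.
\end{lem}

\begin{proof}
Project $X$ isomorphically into $\PP^3$. For $\sigma=\lfloor\kappa\rfloor+1$ the right hand side of \eqref{halphen} is smaller than $d^2/\kappa$.
So the projected curve lies on an integral surface of degree $\leq\kappa$, and we are in the situation $(*)$. On the resolution $S$ we have
$X^2\geq d^2/\kappa>6d$. Hence the $g^n_d$ which embeds $X$ into $\PP^n$ lifts to a system $\fd\subset|D|$, and $D^2\leq4\kappa$ and
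$D\cdot H\leq4\kappa$ by Corollary \ref{dim}. The closure of the image of $S$ under $\fd$ is an irreducible subvariety of $\PP^n$ containing $X$.
It is different from $X$, since $d>D\cdot H$. So it is a surface of degree at most $4\kappa$.
\end{proof}

Combining this with Theorem \ref{thmS} gives the main result of the paper.

\begin{theorem}\label{main}
Let $\kappa\geq10^5$ and $n\geq2$. Every smooth nondegenerate curve $X\subset\PP^n$ of degree $d$ and genus $g\geq d^2/\kappa$ satisfies
$$
j(X)\geq\bigl\lfloor d\,\kappa^{-10^6\kappa^3/n^2}\bigr\rfloor .
$$
\end{theorem}

\begin{proof}
By \eqref{cast} we have $\kappa\geq n$. So we may assume $d\geq\kappa^3$, the right hand side being $0$ otherwise.
For $n=2$ apply Theorem \ref{thmS} with $Y=\PP^2$. For $n\geq3$ let $Y$ be the surface of Lemma \ref{onsurf}. It is nondegenerate, so
by Lemma \ref{surf} (d),
$$
\rho\leq\frac{11(4\kappa)^3}{(n-2)^2}\leq6336\,\frac{\kappa^3}{n^2}.
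$$
Now apply Theorem \ref{thmS} with $4\kappa$ in place of $\kappa$, and note that $4\kappa\leq\kappa^2$ and $2\cdot27\cdot6336<10^6$.
\end{proof}

\begin{cor}\label{corA}
For every $\varepsilon\in(0,1]$ there is a constant $C$ such that, for all $n\geq2$, every smooth nondegenerate curve $X\subset\PP^n$
of degree $d$ and genus $g\geq\varepsilon\,\pi(d,n)$ satisfies $j(X)\geq\lfloor d/n^{Cn}\rfloor$.
\end{cor}

\begin{proof}
Taking $C\geq1$, we may assume $d\geq2n$. Then $\pi(d,n)\geq d^2/(8n)$ by \eqref{cast}, and Theorem \ref{main} applies with $\kappa=10^5n/\varepsilon$.
\end{proof}

\begin{cor}\label{corB}
There is an absolute constant $d_0$ such that every smooth curve $X$ in any projective space, of degree $d\geq d_0$ and genus
$$
g\geq100\,d^2\left(\frac{\log\log d}{\log d}\right)^{1/3},
$$
satisfies $j(X)\geq\sqrt d$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} in the linear span $\PP^n$ of $X$, with $\kappa=\frac1{100}(\log d/\log\log d)^{1/3}$. For large $d$ we have $\kappa\geq10^5$ and
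$10^6\kappa^3n^{-2}\log\kappa\leq\frac1{12}\log d$.
\end{proof}

\section{Curves of large genus without jumps}

By Theorem \ref{thmS}, we have to look for examples on surfaces of growing Picard number. We first construct a curve without jumps
whose gonality sequence is a numerical semigroup. Then we deform it, keeping the gonality sequence, to a curve with an embedding of low degree.

In this section $2\leq a<b$ are coprime integers and $\Gamma=\{0=\gamma_0<\gamma_1<\cdots\}$ is the semigroup generated by them.
It has $g=(a-1)(b-1)/2$ gaps, the largest being $2g-1=ab-a-b$. The combinatorial content of the next lemma is known: it is the computation of the
Feng-Rao numbers of $\Gamma$ by Delgado, Farr\'an, Garc\'ia-S\'anchez and Llena \cite[Theorem 43]{dfgl}; compare also Vandehey's theorem on core
partitions \cite{v}. We include a short proof.

\begin{lem}\label{semigroup}
If a curve $X$ has a point $Q$ with Weierstrass semigroup $\Gamma$, then $d_r=\gamma_r$ for all $r$.
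\end{lem}

\begin{proof}
Clearly $d_r\leq\gamma_r$. Let $A$ be a line bundle with $h:=h^0(A)\geq r+1$, and put $h'=h^1(A)$. We have to show that
$\deg A=g-1+h-h'$ is at least $\gamma_r$. Since $\gamma_r\leq g+r$, we may assume $h'>0$. The set
$$
W=\{z\in\ZZ\;|\;h^0(A(zQ))>h^0(A((z-1)Q))\}
$$
satisfies $W+\Gamma\subset W$. It has $h$ elements $\leq0$, and it misses $h'$ positive integers. For $i\in\ZZ$ put
$$
p_i=\min\{j\;|\;ia+jb\in W\},\qquad c_i=\min\{j\;|\;ia+jb\geq1\}-p_i .
$$
Then $p_{i+1}\leq p_i$ and $c_{i+b}=c_i$. Every integer can be written uniquely as $ia+jb$ with $i$ in a given set of $b$ consecutive integers.
So over one period the positive $c_i$ add up to $h$ and the negative ones to $-h'$.

Divide a suitable period into blocks $\alpha_t\leq i<\alpha_{t+1}$, where $1\leq t\leq k$ and $\alpha_{k+1}=\alpha_1+b$, such that in each block
both signs occur, $c_i\geq0$ up to some index $\beta_t$, and $c_i\leq0$ after it. Put
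$$
x_t=-\alpha_ta-p_{\beta_t}b,\qquad y_t=(\alpha_{t+1}-1)a+(p_{\beta_t}-1)b-1 .
$$
Let $z=ia+jb$ with $i$ in the $t$-th block. If $z\in W$ and $z\leq0$, then $j\geq p_i\geq p_{\beta_t}$, so $z+x_t\in\Gamma\cap[0,x_t]$.
If $z\notin W$ and $z\geq1$, then $j<p_i\leq p_{\beta_t}$, so $y_t+1-z\in\Gamma\cap[0,y_t]$. In particular $x_t,y_t\geq0$.
Writing $\nu(z)=h^0(zQ)=\#(\Gamma\cap[0,z])$, we get $h\leq\sum\nu(x_t)$ and $h'\leq\sum\nu(y_t)$.

For $z,z'\geq0$ we have $\nu(z)+\nu(z')\leq\nu(z+z'+a)$, as one sees by translating $\Gamma\cap[0,z']$ by $a+\max(\Gamma\cap[0,z])$.
Hence $h\leq\nu(x)$ and $h'\leq\nu(y)$ for $x=\sum x_t+(k-1)a$ and $y=\sum y_t+(k-1)a$. Moreover,
$$
x+y=ab-k(a+b+1)+2(k-1)a\leq ab-a-b-1=2g-2 .
$$
So $\gamma_{h-1}\leq x$ and $y\leq2g-2-\gamma_{h-1}$. The divisor $(2g-2)Q$ is canonical, since $2g-1$ is a gap. By Riemann-Roch,
$$
h'\leq\nu(2g-2-\gamma_{h-1})=h+g-1-\gamma_{h-1},
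$$
that is, $\deg A\geq\gamma_{h-1}\geq\gamma_r$.
\end{proof}

Let $F_0=0$, $F_1=1$, $F_2=1,\ldots$ be the Fibonacci numbers. From now on we fix $n\geq4$ and put
$$
a=F_n,\qquad b=10F_n+F_{n-1}.
$$
The following lemma rests on the familiar fact that the multiples of the golden ratio are very evenly spaced modulo $1$ (see \cite{gl}).

\begin{lem}\label{fib}
For all $r\geq1$ we have $\gamma_r/r\geq\gamma_{r+1}/(r+1)$.
\end{lem}

\begin{proof}
Put $x=\gamma_r$ and $\delta=\gamma_{r+1}-\gamma_r$. We have to show that $\delta r\leq x$. This is clear for $\delta=1$.
If $\delta=2$, then $x+1\notin\Gamma$. So $\Gamma$ contains at most one of $z$ and $x+1-z$ for every $z$, which gives $2(r+1)\leq x+2$.

Now let $\delta\geq3$ and $J=\lfloor x/b\rfloor$. If $J=0$, then $x=ra$ and $\delta\leq a$. The case $J+1\geq a$ cannot occur, since $x$ would
exceed the largest gap. So we may assume that
$$
F_{k+2}\leq J+1<F_{k+3}\qquad\mbox{with}\quad1\leq k\leq n-3 .
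$$
First we bound $\delta$. Induction on $l$ gives $F_lb\equiv(-1)^{l+1}F_{n-l}\pmod a$ for $0\leq l\leq n$. We have $x\equiv jb\pmod a$ for some $j$ with
$0\leq j\leq J$. Let $l$ be the odd and $l'$ the even one of the numbers $k$, $k+1$. Since $F_l+F_{l'}\leq J+1$, one of $j+F_l$ and $j-F_{l'}$
lies in $[0,J]$. Call it $j'$. Then $j'b\leq x$, and $j'b$ is congruent modulo $a$ to $x+F_{n-l}$ or to $x+F_{n-l'}$. So one of these two numbers lies in $\Gamma$.
Hence $\delta\leq F_{n-k}$, and in particular $n-k\geq4$.

Next we bound $r$. From $r+1\leq\sum_{j=0}^J\bigl((x-jb)/a+1\bigr)$, $(J+1)b>x$ and $Ja\leq x/10$ we get
$$
ar\leq(J+1)x-\tfrac12J(J+1)b+Ja\leq\tfrac x2\left(J+2+\tfrac15\right)\leq\tfrac x2\left(F_{k+3}+\tfrac15\right).
$$
It remains to check that $F_{n-k}(F_{k+3}+\frac15)\leq2F_n$. The identities $F_n=F_{k+1}F_{n-k}+F_kF_{n-k-1}$ and $F_{k+3}=2F_{k+1}+F_k$ give
$$
2F_n-F_{k+3}F_{n-k}=F_kF_{n-k-3}.
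$$
This is at least $\frac15F_{n-k}$, because $F_m=3F_{m-3}+2F_{m-4}\leq5F_{m-3}$ for $m\geq4$.
\end{proof}

In the next proposition a cusp is deformed into distinct multiple points. This is analogous to McDuff's replacement of a symplectic ellipsoid
by a union of balls \cite{mc}.

\begin{prop}\label{deform}
The blow-up of $\PP^2$ in $n+9$ general points contains a smooth curve $X$ of genus $g$, whose image in $\PP^2$ has degree $b$,
such that $d_r(X)=\gamma_r$ for all $r$.
\end{prop}

\begin{proof}
Start with the fan of $\PP^2$, with rays $(1,0)$, $(0,1)$, $(-1,-1)$, and consider the vector
$$
w=(-a,-b)=b\,(-1,-1)+(b-a)\,(1,0).
$$
Blow up the fixed point of the cone containing $w$, and repeat this until $w$ spans a ray. At each step the smaller of the two
coordinates of $w$ in its cone is subtracted from the larger one. After $10$ steps the coordinates are $F_n$ and $F_{n-1}$, and
$n-1$ further steps finish the process. We obtain a toric surface $S_0$ by $m=n+9$ blow-ups, none of which affects the affine plane
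$\mathbb A^2$ with coordinates $u,v$. Let $E\subset S_0$ be the divisor corresponding to $w$.

Let $X_0\subset S_0$ be the closure of the curve $v^a=u^b+1$. This equation is nondegenerate with respect to its Newton triangle, whose inner
normals $(1,0)$, $(0,1)$, $w$ are rays of our fan. The edge with normal $w$ has lattice length $1$. Hence $X_0$ is smooth of genus $g$,
$X_0^2=ab$, and $X_0$ meets $S_0\setminus\mathbb A^2$ in a single point $Q$. At $Q$ it crosses $E$ transversally and meets no other boundary divisor.
The functions $u$ and $v$ have poles of order $a$ and $b$ at $Q$. So the Weierstrass semigroup of $Q$ contains $\Gamma$, and it equals $\Gamma$ because both
have $g$ gaps. By Lemma \ref{semigroup}, $d_r(X_0)=\gamma_r$.

For $1\leq r<g$ let $D_r$ be the smallest divisor on $S_0$ such that $H^0(\cO_{S_0}(D_r))$ contains all monomials $u^iv^j$ with $i,j\geq0$ and $ia+jb\leq\gamma_r$.
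It is supported outside $\mathbb A^2$ and contains $E$ with multiplicity $\gamma_r$. So $D_r\cdot X_0=\gamma_r<ab$. The system $|D_r|$ has no fixed components, so $D_r$ is nef.
Nef divisors on a complete toric variety have no higher cohomology (\cite[Theorem 9.2.3]{cls}). Hence $\chi(D_r)\geq r+1$, $h^2(D_r)=0$ and
$h^1(\cO_{S_0}(X_0))=0$.

Let $\cS_m\ra B_m$ be the family of all $m$-fold iterated blow-ups of $\PP^2$. It is defined inductively: $B_0$ is a point, $\cS_0=\PP^2$, $B_{i+1}=\cS_i$,
and $\cS_{i+1}$ is the blow-up of the diagonal in $\cS_i\times_{B_i}\cS_i$. The base $B_m$ is smooth and irreducible, and the blow-ups in $m$ distinct points
form a dense open subset. The surface $S_0$ is the fibre over some point $0\in B_m$. Its line bundles extend to $\cS_m$, since the class of a line and the
exceptional classes do. As $h^1(\cO_{S_0}(X_0))=0$, the section defining $X_0$ extends over a neighbourhood of $0$. After shrinking this neighbourhood,
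we get a family of smooth curves $X_t\subset S_t$ of genus $g$, whose plane images have degree $b$.

Let $t$ be general and $r<g$. By semi-continuity, $d_r(X_t)\geq\gamma_r$, and the extension of $D_r$ has $h^2=0$ on $S_t$. So it has at least $r+1$ independent sections.
No nonzero section vanishes on $X_t$, because $X_t$ is nef and $(D_r-X_t)\cdot X_t<0$. Hence $d_r(X_t)\leq D_r\cdot X_t=\gamma_r$.
For $r\geq g$ we have $d_r(X_t)=r+g=\gamma_r$ by Riemann-Roch.
\end{proof}

\begin{theorem}\label{examples}
For every $n\geq4$ there is a smooth nondegenerate curve in $\PP^n$ which satisfies all slope inequalities and whose degree $d$ and genus $g$ satisfy
$$
d\geq F_n\qquad\mbox{and}\qquad g\geq\frac{d^2}{735\,n}\geq\frac{\pi(d,n)}{500}.
$$
\end{theorem}

\begin{proof}
The curve $X$ of Proposition \ref{deform} has no jumps, by Lemma \ref{fib}. It lies on the blow-up $S$ of $\PP^2$ in $m=n+9$ general points.
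Let $\ell$ be the class of a line and $E_1,\ldots,E_m$ the exceptional curves. Put $k=\lceil2\sqrt{n+5}\,\rceil$. Then
$$
\tbinom{k+2}{2}\geq2n+10\qquad\mbox{and}\qquad k+2\leq\sqrt{21n}<b .
$$
The $m$ points impose independent conditions on curves of degree $k$. So their ideal sheaf is $(k+1)$-regular and is generated by forms of degree $k+1$.
Consequently $L=(k+2)\ell-\sum E_i$ is very ample on $S$, and $h^0(L)\geq2n+10-m=n+1$. No member of $|L|$ contains $X$, since $k+2<b$.
Thus $|L|$, followed by a general projection, embeds $X$ as a nondegenerate curve in $\PP^n$ of degree $d=L\cdot X\leq\sqrt{21n}\,b$.

Since $a\geq3$, $b\geq32$ and $b\leq11a$, we have $g\geq b^2/35\geq d^2/(735n)$. By \eqref{cast}, $\pi(d,n)\leq2d^2/(3n)$, which gives the last inequality.
Finally $d^2\geq2g\geq a^2$.
\end{proof}

As $F_n$ grows exponentially, a further general projection gives

\begin{cor}\label{corE}
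There are a constant $c>0$ and smooth curves in $\PP^3$, of arbitrarily large degree $d$ and of genus $g\geq c\,d^2/\log d$, which satisfy all slope inequalities.
\end{cor}

\begin{rem}
(i) The curves of Proposition \ref{deform} have birational plane models of degree $b$ and have genus $\geq b^2/35$. So in Theorem \ref{main} the embedding cannot be
replaced by a birational map.

(ii) The criterion \cite[Lemma 4.8]{lm} deduces a jump from a $g^r_d$ with $d\geq 2r-1\geq3$, $d_{r-1}=d-1$ and $2d\leq g+3r-2$. By Corollary \ref{corE}, the hypothesis
$d_{r-1}=d-1$ cannot be weakened to very ampleness of the $g^r_d$, even if one assumes $g\geq d^{2-\varepsilon}$.
\end{rem}

Corollary \ref{corA} and Theorem \ref{examples} leave the following problem open.

\begin{qu}
Does Corollary \ref{corA} hold with $C^n$ in place of $n^{Cn}$?
\end{qu}

\end{document}
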